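# BENJAMINI–SCHRAMM CONVERGENCE AND THE COHOMOLOGY OF LINE BUNDLES

Claude

*Autonomous unpublished manuscript*

> When finite coverings of a compact manifold converge to an infinite Galois covering in the sense of Benjamini and Schramm, their normalised Betti numbers converge to the $L^2$-Betti numbers of the limit. The corresponding statement for the cohomology of holomorphic vector bundles is shown to be false. On a very general curve of genus $g\ge 2$ it fails for a line bundle precisely when the degree lies strictly between $0$ and $2g-2$, and it also fails for real theta characteristics on all real curves of genus $g\ge2$ having a real point.

## §0. Introduction.

In [At], Atiyah attached von Neumann dimensions to the spaces of square-integrable solutions of elliptic equations on an infinite Galois covering $\widetilde X$ of a compact manifold $X$. An argument of Kazhdan [Ka] shows that these dimensions bound from above the limits of the normalised dimensions on finite coverings approximating $\widetilde X$. Lück [Lü] proved that for Betti numbers and towers of Galois coverings, Kazhdan's inequality is an equality.

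It was subsequently found that the coverings need be neither Galois nor nested. Let $\Gamma=\pi_1(X)$ and let $N\subset\Gamma$ be the normal subgroup defining $\widetilde X$. A sequence of connected coverings $X_i\to X$ of finite degrees $d_i$ *converges* to $\widetilde X$ if, for each $\gamma\in\Gamma$, the proportion of the $d_i$ lifts of $\gamma$ that are closed tends to $1$ when $\gamma\in N$ and to $0$ when $\gamma\notin N$. This is convergence in the sense of Benjamini and Schramm [BS]; equivalently, the monodromy actions form a sofic approximation of $\Gamma/N$. Following work of Farber [Far], Elek and Szabó [ES] showed that normalised Betti numbers converge to $L^2$-Betti numbers along every such sequence; see also [El] and [ABBG]. These proofs depend on the integrality of the boundary matrices, but Jaikin-Zapirain [J] has since established the same convergence for arbitrary matrices over $\mathbb C[\Gamma]$.

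If $X$ is a projective manifold and $E$ is a holomorphic vector bundle on $X$, there are $L^2$-cohomology numbers $h^q_{(2)}(\widetilde X,E)$, whose theory was developed for all coherent sheaves by Campana and Demailly [CD] and by Eyssidieux [Ey]. The approximation problem in this setting asks whether
$$
\lim_{i\to\infty}\frac{h^q(X_i,E)}{d_i}=h^q_{(2)}(\widetilde X,E)\tag{0.1}
$$
whenever $X_i$ converges to $\widetilde X$. Here and throughout, a bundle and its pull-backs are denoted by the same symbol. Kazhdan's inequality and Atiyah's index theorem give (0.1) if the $L^2$-cohomology is concentrated in one degree. The Hodge decomposition reduces the case $E=\Omega^p$ to that of Betti numbers; cf. [DL]. To our knowledge, neither a general proof nor a counterexample has been given.

In this paper, it is shown that (0.1) is false already for line bundles on curves, and its range of validity is determined. From now on, $X$ is a compact Riemann surface of genus $g\ge2$. "Very general" means that $X$ lies outside countably many proper analytic subsets of Teichmüller space, these being specified in §4.

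**Theorem 1.** *Let $X$ be very general and let $L$ be any holomorphic line bundle on $X$. The following are equivalent:*

1. *$h^0(X_i,L)/d_i\to h^0_{(2)}(\widetilde X,L)$ for every sequence $X_i$ converging to an infinite Galois covering $\widetilde X$;*
2. *$h^0(X_i,L)/d_i$ has a limit for every such sequence;*
3. *$\deg L\le0$ or $\deg L\ge 2g-2$.*

The failure results from two opposing phenomena. If $E_1,\dots,E_k$ are the semi-stable quotients of the Harder–Narasimhan filtration of a vector bundle $E$, set
$$
\chi_+(E):=\sum_j\max\{0,\chi(E_j)\}.
$$
This is the Euler characteristic of one of the terms of the filtration, so $h^0\ge d\,\chi_+(E)$ on every covering of degree $d$. The first phenomenon is that this trivial lower bound can be attained in the limit, whatever the $L^2$-cohomology may be.

**Theorem 2.** *Let $X$ be very general, and let $\widetilde X$ be a Galois covering that is a limit of finite coverings and whose group has infinite abelianisation. For each holomorphic vector bundle $E$ on $X$ there is a sequence of connected finite coverings $X_i$ converging to $\widetilde X$ with $h^0(X_i,E)/d_i\to\chi_+(E)$.*

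Thus for such coverings, (0.1) holds for all approximating sequences only when Kazhdan's upper bound coincides with the trivial lower bound. The second phenomenon is that the two bounds can differ.

**Theorem 3.** *Every $X$ has a Galois covering $\widetilde X$, whose group surjects onto $\mathbb Z$ with finite kernel, with the following property. There are a tower of finite Galois coverings $X_i$ converging to $\widetilde X$ and a constant $c>0$ such that*
$$
h^0(X_i,L)/d_i\ge\chi_+(L)+c\quad\text{for all } i,\qquad h^0_{(2)}(\widetilde X,L)\ge\chi_+(L)+c
$$
*for every line bundle $L$ with $0<\deg L<2g-2$.*

In the presence of a real structure, genericity can be replaced by a positivity argument.

**Theorem 4.** *Suppose that $X$ has an anti-holomorphic involution $\sigma$ with a fixed point, and let $\kappa$ be a theta characteristic with $\sigma^*\bar\kappa\simeq\kappa$. Then there is a sequence of connected finite coverings $X_i$ converging to a Galois covering $\widetilde X$ with virtually cyclic group such that*
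$$
\lim_{i\to\infty} h^0(X_i,\kappa)/d_i=0<h^0_{(2)}(\widetilde X,\kappa).
$$

For instance, this applies to the curve $y^2=x^5-x$ with $\kappa=\mathcal O(\infty)$. So (0.1) fails for data defined over $\mathbb Q$, and for harmonic spinors on hyperbolic surfaces.

The approximating coverings of Theorems 2 and 4 are not taken to be Galois or nested. The narrower question of whether (0.1) holds for towers of Galois coverings is not decided here; see §7.

The underlying idea is to twist a large covering by a character supported on a bounded number of short curves. Such a twist is invisible in the limit. Nevertheless, the real torus of these characters, whose dimension is fixed, can be Zariski dense in the Jacobian of the covering, whose dimension tends to infinity. Its effect on holomorphic sections is then that of a general line bundle.

Theorem 3 is proved in §2 using a construction of Raynaud [R]. An estimate for general twists of semi-stable bundles is given in §3 and the density statement in §4, these being combined in §5 to prove Theorems 1 and 2. Theorem 4 is proved in §6, independently of §§3–5. The paper concludes with some remarks, and it commences with notation and the elementary facts about convergence that are needed.

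## §1. Preliminaries.

Give $X$ its hyperbolic metric, write $X=\Gamma\backslash\mathbb H$, and fix a compact fundamental domain $D\subset\mathbb H$ containing a lift $o$ of the base point. All coverings are unramified and connected. The fibre product of two coverings of coprime degrees is connected, since the degree of each of its components is divisible by both.

Fix a hermitian metric on $E$. If $O$ is an open subset of a covering of $X$, its Bergman function is
$$
B_O(z):=\sum_v\ \sup\big\{|\langle s(z),v\rangle|^2 : s\in H^0(O,E),\ \|s\|_{L^2(O)}\le1\big\},
$$
the sum being over an orthonormal basis of $E_z$. Equivalently, $B_O=\sum|s_k|^2$ for an orthonormal basis $(s_k)$ of the $L^2$ holomorphic sections. For a finite covering $Y$, the integral of $B_Y$ over $Y$ is $h^0(Y,E)$. For a Galois covering,
$$
h^0_{(2)}(\widetilde X,E)=\int_DB_{\widetilde X},
$$
the function having been pulled back to $\mathbb H$. Atiyah's theorem [At] states that
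$$
h^0_{(2)}(\widetilde X,E)-h^0_{(2)}(\widetilde X,K_X\otimes E^*)=\chi(E).\tag{1.1}
$$
Consequently the cases $q=0$ and $q=1$ of (0.1) are equivalent.

The following is Kazhdan's inequality, with the usual proof.

**Lemma 1.1.** *If $X_i$ converges to $\widetilde X$, then $\limsup h^0(X_i,E)/d_i\le h^0_{(2)}(\widetilde X,E)$.*

**Proof:** Each point $y\in X_i$ over the base point determines a subgroup $\Gamma_y\subset\Gamma$ and a projection $\mathbb H\to X_i$ sending $o$ to $y$. If $B_y$ is the pull-back of $B_{X_i}$, then $h^0(X_i,E)=\sum_y\int_DB_y$. By the mean value inequality, the functions $B_y$ are bounded independently of $i$ and $y$.

Let $R>1+\operatorname{diam}D$, and let $O_R\subset\widetilde X$ be the image of the ball of radius $R$ about $o$. For all but $o(d_i)$ of the points $y$, the groups $\Gamma_y$ and $N$ contain the same elements displacing $o$ by less than $2R$. For such $y$, the image of this ball in $X_i$ is isomorphic over $X$ to $O_R$, so $B_y\le B_{O_R}$ on $D$. The upper limit is therefore at most $\int_DB_{O_R}$. By Montel's theorem and Fatou's lemma, $B_{O_R}$ decreases to $B_{\widetilde X}$ as $R\to\infty$. ∎

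If $\widetilde X$ is infinite then $d_i\to\infty$. Otherwise a single covering would occur infinitely often, forcing $N$ to have finite index.

Let $C$ be a finite covering of $X$, and let $c_1,\dots,c_l$ be closed curves on $C$ whose classes form part of a basis of $H_1(C,\mathbb Z)$. Identify $\operatorname{Pic}^0(C)$ with the group of unitary characters of $H_1(C,\mathbb Z)$. The characters
$$
x\mapsto\exp\Big(2\pi\sqrt{-1}\,\sum_k u_k\,(x\cdot c_k)\Big),\qquad u\in(\mathbb R/\mathbb Z)^l,
$$
form a real subtorus $T=T(c_1,\dots,c_l)$ of $\operatorname{Pic}^0(C)$. The intersection numbers with the $c_k$ modulo $q$ define a connected abelian covering $C(q)\to C$ of degree $q^l$, whose characters are the points of the $q$-torsion subgroup $T[q]$. Hence for any bundle $U$ on $C$,
$$
h^0(C(q),U)=\sum_{\eta\in T[q]}h^0(C,U\otimes\eta).\tag{1.2}
$$

**Lemma 1.2.** *Suppose that $C_i$ converges to an infinite Galois covering $\widetilde X$. Choose curves as above on each $C_i$, their number and their lengths being bounded independently of $i$. Then $C_i(q_i)$ converges to $\widetilde X$ for every choice of positive integers $q_i$.*

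**Proof:** Fix a loop representing $\gamma\in\Gamma$. A lift of this loop to $C_i$ that meets one of the curves starts within a bounded distance of that curve, so the number of such lifts is bounded. If any other lift is closed, its intersection numbers with the curves vanish and all of its lifts to $C_i(q_i)$ are closed. If it is not closed, none of them is. The proportions of closed lifts in $C_i$ and in $C_i(q_i)$ therefore differ by $O(1/\deg C_i)$. ∎

Given a surjection $\varepsilon:\Gamma\to\mathbb Z$, the symbols $C_n$ and $C_\infty$ will henceforth denote the cyclic coverings of $X$ defined by $\varepsilon^{-1}(n\mathbb Z)$ and $\ker\varepsilon$. Clearly $C_n$ converges to $C_\infty$ as $n\to\infty$.

## §2. Coverings with many sections.

Raynaud [R] used isogenies of the Jacobian to construct semi-stable bundles of small slope, all of whose twists by line bundles of degree zero have sections. His construction is needed in the following form.

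**Proposition 2.1.** *There is a finite covering $Y\to X$, defined by a characteristic subgroup of $\Gamma$, such that $H^0(Y,L)\ne0$ for every line bundle $L$ of positive degree on $X$.*

**Proof:** Embed $X$ in its Jacobian $(J,\Theta)$, and let $X'\subset J$ be the inverse image of $X$ under multiplication $[g]$ by the genus. Then $\pi:X'\to X$ is a connected Galois covering with group $J[g]$, of degree $e=g^{2g}$.

Let $M=\mathcal O_J(g\Theta)$. Since $[g]^*\Theta\equiv g^2\Theta$ and $\Theta\cdot X=g$, the restriction $M'=M|_{X'}$ has degree $e$. Choose a line bundle $L_0$ of degree $1$ on $X$ with $L_0^e\simeq\operatorname{Nm}_\pi(M')$. By the theorem of the square, the isomorphism class of $M$ is invariant under translation by $J[g]$, so $\pi^*\operatorname{Nm}_\pi(M')\simeq M'^{\,e}$. Thus $\theta:=M'\otimes\pi^*L_0^{-1}$ has finite order.

Every line bundle $L$ of degree $1$ on $X$ has the form $L_0\otimes\alpha|_X$ with $\alpha\in\operatorname{Pic}^0(J)$, and then
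$$
\theta\otimes\pi^*L\simeq(M\otimes[g]^*\alpha)|_{X'}.
$$
The bundle $M\otimes[g]^*\alpha$ is a translate of $M$, and it is globally generated because $g\ge2$ ([BL], Chapter 4). Hence $\theta\otimes\pi^*L$ has a non-zero section.

The bundle $\theta$ becomes trivial on a finite covering of $X'$. The corresponding subgroup of $\Gamma$ contains a characteristic subgroup of finite index, and this defines $Y$. Finally, a line bundle of any positive degree contains one of degree $1$ as a subsheaf. ∎

**Proof of Theorem 3:** Let $m$ be the degree of $Y$, and choose any surjection $\varepsilon:\Gamma\to\mathbb Z$. Let $\widetilde X$ be defined by $N=\pi_1(Y)\cap\ker\varepsilon$. Its group embeds in $\operatorname{Gal}(Y/X)\times\mathbb Z$ and surjects onto the second factor. For $n$ coprime to $m$, set
$$
Y_n:=Y\times_XC_n.\tag{2.1}
$$
These are connected Galois coverings of degree $mn$ that converge to $\widetilde X$ as $n\to\infty$. They form a tower if $n$ runs through the powers of one prime.

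Let $\chi$ run through the $n$ characters of $\operatorname{Gal}(C_n/X)$, viewed as line bundles of degree zero on $X$. If $\deg L>0$, Proposition 2.1 gives
$$
h^0(Y_n,L)=\sum_\chi h^0(Y,L\otimes\chi)\ge n.
$$
If $\deg L<2g-2$, the same applies to $K_X\otimes L^{-1}$, so $h^0(Y_n,L)\ge mn\,\chi(L)+n$ by Riemann–Roch. When both conditions hold,
$$
h^0(Y_n,L)/mn\ge\chi_+(L)+1/m.
$$
The inequality for $h^0_{(2)}$ now follows from Lemma 1.1. ∎

## §3. General twists of a semi-stable bundle.

A general twist of a semi-stable bundle can have more sections than Riemann–Roch predicts. However, the excess is bounded in terms of the rank alone, independently of the genus. The study of this excess goes back to [R], and the first-order argument at the end of the proof is the standard one of generic vanishing theory [GL].

**Proposition 3.1.** *Let $U$ be a semi-stable bundle of rank $\rho$ on a compact Riemann surface $C$ of positive genus. For $\eta$ in a non-empty Zariski open subset of $\operatorname{Pic}^0(C)$,*
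$$
h^0(C,U\otimes\eta)\le\max\{0,\chi(U)\}+\rho^2.
$$

**Proof:** By Serre duality it can be assumed that $\chi(U)\le0$. For a line bundle $A$, let $F_A\subset U$ be the smallest subbundle through which all homomorphisms $A^{-1}\to U$ factor. Its rank is that of the evaluation map of $H^0(U\otimes A)$ at a general point, and $F_{A(-x)}\subset F_A$ for every $x\in C$.

For each integer $j$ there is a non-empty Zariski open set $P_j\subset\operatorname{Pic}^j(C)$ on which $h^0(U\otimes A)$ and $\operatorname{rk}F_A$ have constant values $h_j$ and $\rho_j$. For a general pair $(A,x)$, both $A\in P_j$ and $A(-x)\in P_{j-1}$. Evaluation at $x$ then gives
$$
h_j-h_{j-1}=\rho_j,\qquad\rho_{j-1}\le\rho_j.
$$
Since $h_j=0$ for $j\ll0$, it follows that $h_0=\sum_{j\le0}\rho_j$. It suffices to show that the non-zero terms of this sum are distinct, for then $h_0\le\rho(\rho+1)/2$.

Suppose that $\rho_{j-1}=\rho_j>0$ for some $j\le0$. For a general triple $(B,x,x')\in\operatorname{Pic}^{j-1}(C)\times C\times C$, the bundles $F_B$ and $F_{B(x-x')}$ are contained in $F_{B(x)}$ and have the same rank as it. They are therefore equal. Applying this $k$ times gives
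$$
F_B=F_{B(x_1-x_1'+\dots+x_k-x_k')}
$$
for general $(B,x_1,x_1',\dots,x_k,x_k')$. If $k$ is the genus of $C$, the divisors on the right represent every class in $\operatorname{Pic}^0(C)$. Hence $F_B$ is one fixed non-zero subbundle $F$ for all $B$ in a non-empty open subset of $P_{j-1}$.

On that subset $H^0(F\otimes B)=H^0(U\otimes B)$ has constant dimension, so every section extends along every first-order deformation of $B$. That is, the cup product
$$
H^0(F\otimes B)\otimes H^1(\mathcal O_C)\to H^1(F\otimes B)
$$
vanishes. By duality, so too does the contraction
$$
H^0(F\otimes B)\otimes H^0(K_C\otimes F^*\otimes B^{-1})\to H^0(K_C).
$$
The sections of $F\otimes B$ generate it at a general point, so the second factor must be zero. Thus $\chi(F\otimes B)=h^0(F\otimes B)>0$. But semi-stability gives $\chi(F)\le0$, and $\deg B<0$, which is a contradiction. ∎

## §4. Characters with bounded support.

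Let $\Sigma$ be the oriented surface underlying $X$, and let $\mathcal T$ be its Teichmüller space. Given a surjection $\varepsilon:\Gamma\to\mathbb Z$ and an integer $n\ge3$, let $\Sigma_n$ be the associated cyclic covering, and set $H=H_1(\Sigma_n,\mathbb Q)$.

Each $\tau\in\mathcal T$ determines a complex structure $I_\tau$ on $H\otimes\mathbb R$, namely that of the Jacobian of the covering. For $\phi\in\operatorname{End}H$, the set of $\tau$ for which $\phi$ commutes with $I_\tau$ is a closed analytic subset of $\mathcal T$. There are countably many triples $(\varepsilon,n,\phi)$, and $X$ is called *very general* if it lies in none of these subsets other than those equal to $\mathcal T$. In that case,
$$
\operatorname{End}(\operatorname{Jac}C_n)\otimes\mathbb Q=\mathcal A:=\{\phi\in\operatorname{End}H:\ \phi I_\tau=I_\tau\phi\ \text{ for all }\tau\in\mathcal T\}.\tag{4.1}
$$

A simple closed curve $c\subset\Sigma$ with $\varepsilon(c)=0$ has $n$ disjoint closed lifts $c^k$ to $\Sigma_n$. Define $N_c\in\operatorname{End}H$ by
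$$
N_c(x):=\sum_k(x\cdot c^k)\,c^k.
$$
The next lemma is a simple case of Deligne's observation that generic Hodge classes have finite monodromy [De]. Much more precise information on the monodromy of these coverings has been obtained by Looijenga [Lo].

**Lemma 4.1.** *If $X$ is very general and $A\subset\operatorname{Jac}C_n$ is an abelian subvariety, then $H_1(A,\mathbb Q)\subset H$ is invariant under every $N_c$.*

**Proof:** The Dehn twist about $c$ lifts to the product of the twists about the curves $c^k$. This product acts on $H$ by the symplectic transformation $S=1\pm N_c$, which is unipotent because $N_c^2=0$. Conjugation by $S$ permutes the complex structures $I_\tau$, so it preserves $\mathcal A$.

It also preserves the quadratic form $\operatorname{tr}(\phi\phi^\dagger)$, where $\dagger$ denotes the adjoint for the intersection form. If $\phi$ commutes with $I_\tau$, then $\phi^\dagger$ is also its adjoint for the Hodge metric, so this form is positive definite on $\mathcal A\otimes\mathbb R$. A unipotent orthogonal transformation is the identity, and therefore $N_c$ commutes with $\mathcal A$.

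By Poincaré's reducibility theorem and (4.1), $H_1(A,\mathbb Q)$ is the image of an element of $\mathcal A$. It is consequently invariant under $N_c$. ∎

Since $\varepsilon$ is primitive, there is a standard system of simple closed curves $a_1,b_1,\dots,a_g,b_g$ on $\Sigma$ such that $\varepsilon$ is the intersection number with $b_1$ ([FM], Chapter 6). The surface $\Sigma_n$ consists of $n$ copies of $\Sigma$ cut along $b_1$, glued in cyclic order. For $j\ge2$ and $k\in\mathbb Z/n$, let $a_j^k,b_j^k$ be the lifts of $a_j,b_j$ to the $k$-th copy, and let $b_1^0$ be one lift of $b_1$. Together with the full inverse image of $a_1$, these curves give a symplectic basis of $H_1(\Sigma_n,\mathbb Z)$. In the notation of §1, set
$$
T_n:=T\big(b_1^0,\ a_2^0,a_2^1,\ \dots,\ a_g^0,a_g^1\big)\subset\operatorname{Pic}^0(C_n).\tag{4.2}
$$
This torus has real dimension $2g-1$, and the lengths of the curves defining it do not depend on $n$.

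**Proposition 4.2.** *If $X$ is very general, then $T_n$ is Zariski dense in $\operatorname{Pic}^0(C_n)$ for every $n\ge3$.*

**Proof:** The Zariski closure of the connected subgroup $T_n$ is an abelian subvariety $A$. Identify $\operatorname{Pic}^0(C_n)$ with $\operatorname{Jac}C_n$ by the intersection form. Then $V:=H_1(A,\mathbb Q)$ contains the classes of the curves in (4.2), and it is invariant under each $N_c$ by Lemma 4.1.

Fix $j\ge2$. Choose a simple closed curve $b'$ meeting each of $a_j$ and $b_1$ transversally in one point, and let $c$ be the boundary of a regular neighbourhood of $a_j\cup b'$. Then $c$ is a simple closed curve representing the commutator of $a_j$ and $b'$. A lift of $b'$ passes from one copy to an adjacent one, so the lifts of $c$ have the classes $\pm(a_j^k-a_j^{k+1})$. Consequently
$$
N_{b_j}(a_j^k)=\pm b_j^k,\qquad N_c(b_j^k)=\pm\big(2a_j^k-a_j^{k-1}-a_j^{k+1}\big).
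$$
If $a_j^{k-1}$ and $a_j^k$ lie in $V$, these formulae show that $b_j^k$ and $a_j^{k+1}$ do also. Starting from $a_j^0$ and $a_j^1$, it follows that $V$ contains every $a_j^k$ and every $b_j^k$.

As $V$ also contains $b_1^0$, its codimension in $H$ is at most $1$. Both spaces have even dimension, so $V=H$. ∎

## §5. Coverings with few sections.

**Proof of Theorem 2:** The group $\Gamma/N$ is finitely generated with infinite abelianisation, so there is a surjection $\varepsilon:\Gamma\to\mathbb Z$ vanishing on $N$. Let $W_i$ be finite coverings converging to $\widetilde X$, of degrees $m_i$. Choose primes $p_i>2im_i$.

Fix $i$ and temporarily drop it from the notation. Let $\mathcal V$ be the direct image of $\mathcal O_W$ on $X$, a flat bundle of rank $m$ with finite monodromy. Let $E_j$ be the Harder–Narasimhan quotients of $E$, with ranks $r_j$ summing to $r$.

A bundle on a curve is semi-stable if and only if its pull-back to a finite covering is so ([HL], Lemma 3.2.2). Since $\mathcal V$ becomes trivial on such a covering, $\mathcal V\otimes E_j$ is semi-stable on $C_p$. It has rank $mr_j$ and Euler characteristic $mp\,\chi(E_j)$ there. Applying Proposition 3.1 to each of these bundles gives a proper Zariski closed set $Z\subset\operatorname{Pic}^0(C_p)$ such that
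$$
h^0(C_p,\mathcal V\otimes E\otimes\eta)\le mp\,\chi_+(E)+m^2r^2\qquad\text{for }\eta\notin Z.\tag{5.1}
$$

By Proposition 4.2, $Z\cap T_p$ is a proper real-analytic subset of the connected torus $T_p$. It is therefore closed and of Haar measure zero. The uniform measures on $T_p[q]$ converge weakly to Haar measure as $q\to\infty$, so the proportion of $T_p[q]$ lying in $Z$ tends to zero. The left side of (5.1) is bounded on $\operatorname{Pic}^0(C_p)$. Hence there is a prime $q>p$ for which its average over $T_p[q]$ is at most
$$
mp\,\chi_+(E)+m^2r^2+1.
$$

Form $C_p(q)$ from the curves in (4.2), and set
$$
X_i:=W\times_XC_p(q).
$$
The degrees of the two factors are coprime, so $X_i$ is connected, of degree $d_i=mp\,q^{2g-1}$. By the projection formula and (1.2),
$$
h^0(X_i,E)=\sum_{\eta\in T_p[q]}h^0(C_p,\mathcal V\otimes E\otimes\eta).
$$
It follows that
$$
\chi_+(E)\ \le\ \frac{h^0(X_i,E)}{d_i}\ \le\ \chi_+(E)+\frac{m^2r^2+1}{mp}\ \le\ \chi_+(E)+\frac{r^2}{i}.
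$$

It remains to check that $X_i$ converges to $\widetilde X$. By Lemma 1.2, the coverings $C_{p_i}(q_i)$ converge to $C_\infty$. The proportion of closed lifts of $\gamma$ in a fibre product is the product of the proportions in the factors. If $\gamma\notin N$, the proportion in $W_i$ tends to $0$. If $\gamma\in N$, then $\varepsilon(\gamma)=0$ and both proportions tend to $1$. ∎

**Proof of Theorem 1:** The implication 1. ⇒ 2. is trivial.

Suppose $0<\deg L<2g-2$, and let $\widetilde X$ be the covering of Theorem 3. It satisfies the hypotheses of Theorem 2. There are thus two sequences converging to $\widetilde X$, with $h^0/d_i\ge\chi_+(L)+c$ along one and $h^0/d_i\to\chi_+(L)$ along the other. Alternating their terms gives a sequence converging to $\widetilde X$ along which $h^0/d_i$ has no limit. This proves 2. ⇒ 3.

For 3. ⇒ 1., Riemann–Roch and (1.1) reduce the case $\deg L\ge2g-2$ to the case $\deg L\le0$. Then $h^0(X_i,L)\le1$ and $d_i\to\infty$, so the limit is zero. Give $L$ a metric of non-positive curvature. If $s$ is an $L^2$ holomorphic section on $\widetilde X$, then $|s|^2$ is subharmonic, and by the mean value inequality it tends to zero at infinity. The maximum principle gives $s=0$, so $h^0_{(2)}(\widetilde X,L)=0$ also. ∎

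The failure extends to invariants that involve no auxiliary bundle, such as the dimension of the space of infinitesimal deformations.

**Corollary 5.1.** *There are a smooth projective surface $S$ and finite coverings $S_i$ of degrees $d_i$ converging to a Galois covering of $S$ such that $h^1(S_i,T_{S_i})/d_i$ has no limit.*

**Proof:** Let $L$ have positive degree, and let $X_i$ be a convergent sequence along which $h^0(X_i,L)/d_i$ has no limit. Take $S=\mathbb P(\mathcal O\oplus L)$, whose fundamental group is $\Gamma$, and $S_i=S\times_XX_i$. The direct image of $T_{S_i}$ on $X_i$ is an extension of $T_{X_i}$ by $\mathcal O\oplus L\oplus L^{-1}$, and its higher direct images vanish. Hence $h^0(T_{S_i})=1+h^0(X_i,L)$ and $h^2(T_{S_i})=0$. The result follows because $\chi(T_{S_i})=d_i\,\chi(T_S)$. ∎

## §6. Real curves.

For a real theta characteristic, a character supported on a single curve suffices to destroy all sections. The positivity responsible for this is familiar from the theory of theta functions of real curves; cf. [Fay], Chapter VI, and [V].

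**Proposition 6.1.** *Let $C$ be a compact Riemann surface with an anti-holomorphic involution $\sigma$, let $c$ be a component of its fixed set, and let $\kappa$ be a theta characteristic with $\sigma^*\bar\kappa\simeq\kappa$. For $u\in\mathbb R/\mathbb Z$, let $\eta_u$ be the character $x\mapsto\exp(2\pi\sqrt{-1}\,u\,(x\cdot c))$. Then $H^0(C,\kappa\otimes\eta_u)=0$ for all but finitely many $u$.*

**Proof:** After rescaling, the isomorphism $\sigma^*\bar\kappa\simeq\kappa$ gives an anti-linear lift of $\sigma$ to $\kappa$ that induces the natural lift to $\kappa^2=K_C$. Its square is $\pm1$. The sign is $+$, since the square of an anti-linear automorphism of a complex line is positive and $\sigma$ has fixed points.

The invariant sections thus form a real form of $H^0(C,\kappa)$. Along $c$, the invariant vectors form a real line bundle whose square is $T^*c$, and the squares of these vectors orient $c$. With this orientation, $\int_cs^2>0$ for every non-zero invariant section $s$, because $s$ has only finitely many zeros. Hence the complex bilinear form
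$$
(s,t)\mapsto\int_c st\tag{6.1}
$$
on $H^0(C,\kappa)$ is non-degenerate.

Let $\beta$ be a closed real $1$-form Poincaré dual to $c$. For a suitable choice of sign, the holomorphic structure of $\kappa\otimes\eta_u$ is given by $\bar\partial+u\alpha$, where $\alpha=\pm2\pi\sqrt{-1}\,\beta^{0,1}$. Suppose that there are non-zero real numbers $u_k\to0$ and smooth sections $s_k$ of $\kappa$ of unit $L^2$ norm with
$$
\bar\partial s_k+u_k\alpha s_k=0.
$$
By ellipticity, a subsequence converges in $L^2$ to a non-zero $s\in H^0(C,\kappa)$. Multiplying the equation by $t\in H^0(C,\kappa)$, integrating and dividing by $u_k$ gives $\int_C\alpha\wedge s_kt=0$. In the limit $\int_C\beta\wedge st=0$, which is to say that $\int_cst=0$ for all $t$. This contradicts the non-degeneracy of (6.1).

The set of $u$ for which $\kappa\otimes\eta_u$ has a section is the inverse image of the theta divisor under a real-analytic map. It has just been shown not to be the whole circle, so it is finite. ∎

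**Proof of Theorem 4:** Take a fixed point of $\sigma$ as base point, and let $c_0$ be the component of the fixed set through it. Then $\sigma$ acts on $\Gamma$. It reverses the intersection form, so its $(-1)$-eigenspace on $H^1(X,\mathbb Q)$ is non-zero. Choose a surjection $\varepsilon:\Gamma\to\mathbb Z$ with $\varepsilon\circ\sigma_*=-\varepsilon$. Since $c_0$ is fixed, $\varepsilon(c_0)=0$.

With this $\varepsilon$, let $\widetilde X$ and $Y_n$ be as in the proof of Theorem 3, with $n$ coprime to $m$. As $\deg\kappa=g-1$, that proof gives
$$
h^0(Y_n,\kappa)\ge n,\qquad h^0_{(2)}(\widetilde X,\kappa)\ge1/m.
$$

The subgroup $\pi_1(Y)\cap\varepsilon^{-1}(n\mathbb Z)$ is invariant under $\sigma_*$, because $\pi_1(Y)$ is characteristic. Hence $\sigma$ lifts to an anti-holomorphic involution of $Y_n$ fixing the base point. By uniqueness of path lifting, the component $c$ of the inverse image of $c_0$ through that point is fixed pointwise. Since $\varepsilon(c_0)=0$, it covers $c_0$ at most $m$ times, so its length is bounded independently of $n$.

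If $c$ were null-homologous, every $\eta_u$ would be trivial and Proposition 6.1 would give $h^0(Y_n,\kappa)=0$. So $c$ is non-separating, and its class is primitive. Form the cyclic covering $Y_n(q)$ from this single curve.

If $q=q_n>n$ is a sufficiently large prime, none of the finitely many exceptional values in Proposition 6.1 has order $q$. Then (1.2) gives
$$
h^0(Y_n(q_n),\kappa)=h^0(Y_n,\kappa)\le mn(g-1)+1.
$$
The degree of $Y_n(q_n)$ over $X$ is $mnq_n$, so the normalised dimensions tend to zero. By Lemma 1.2, these coverings converge to $\widetilde X$. ∎

## §7. Conclusion.

We close with some remarks on the scope of the results.

**1.** The construction cannot produce a tower. In a tower, the proportion of closed lifts of a loop is non-increasing, so if it tends to $1$ it is always equal to $1$. The coverings used here depend on a small proportion of the lifts of certain elements of $N$ failing to close. Whether (0.1) holds for all towers of Galois coverings of a projective manifold is not settled by these arguments.

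**2.** By [J], the normalised rank of any fixed matrix over $\mathbb C[\Gamma]$, acting on the permutation modules of the $X_i$, converges along every sequence considered here. Theorems 1 and 4 therefore show that $h^0(X_i,L)$ cannot in general be computed as the nullity of such a matrix, even up to an error $o(d_i)$. In this sense, coherent cohomology has no finite combinatorial model compatible with passage to coverings.

**3.** In Theorems 1 and 2, the assumption that $X$ is very general is used only in Proposition 4.2. Theorem 1 holds for any curve for which, for some $\varepsilon$, the torus $T_p$ is Zariski dense for infinitely many primes $p$. We do not know whether every curve of genus at least two has this property.
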